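\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{mathrsfs}
\usepackage[english]{babel}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Sk}{\mathrm{Sk}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\sss}{\par\medskip\noindent\refstepcounter{equation}\textbf{(\theequation)}\ }

\begin{document}
\title[Quadratic differentials and the essential skeleton]{Quadratic differentials and the essential skeleton of a curve}
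\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker and Nicaise proved that the essential skeleton of a curve of positive genus is obtained from the skeleton of its minimal $snc$-model by removing the rational tails. We give a short proof, valid in every characteristic, based on intersection theory on that model and Serre duality on the components of its special fiber. The proof also shows that the essential skeleton is the minimal locus of the weight function of a single $2$-canonical form, whether or not the curve has semi-stable reduction.
\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a complete discretely valued field whose residue field is algebraically closed. A non-zero pluricanonical form $\omega$ on a smooth and proper $K$-variety $X$ determines a {\em weight function} on the Berkovich space $X^{\an}$, constructed by Musta\c{t}\u{a} and Nicaise in \cite{MuNi}. The locus where this function is minimal is denoted by $\Sk(X,\omega)$, and the union of these loci is the {\em essential skeleton} $\Sk(X)$. To show that a point belongs to $\Sk(X)$, one has to produce a suitable form. In residue characteristic zero, this is done in \cite{NiXu} and \cite{KNX} by means of a minimal model whose logarithmic canonical divisor is semi-ample.

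For a curve $C$ of positive genus, in any characteristic, Baker and Nicaise \cite[3.3.13]{BN} identified $\Sk(C)$ with the graph that remains when the maximal rational tails are removed from the skeleton of the minimal $snc$-model. They also showed that $2$-canonical forms suffice if $C$ has semi-stable reduction. Their argument again goes through semi-ampleness. They contract chains of rational curves, use logarithmic geometry to construct an ample line bundle on the resulting singular model, and appeal to \cite{LLR} for certain curves of genus one. The statement about $2$-canonical forms rests on a separate global generation theorem, which they prove by a case analysis and which also follows from \cite{lee}.

\medskip

The purpose of this paper is to obtain both statements from one direct construction. We write down a quadratic differential on the part of the reduced special fiber that lies outside the tails, with leading term $(dz/z)^2$ at each of its nodes, and we lift it to the model. The obstruction to lifting lies in a single cohomology group, which vanishes in genus at least two by an elementary computation of intersection numbers. In genus one, the same intersection numbers determine the divisor of the form outright. No singular models, logarithmic structures or base point freeness theorems are needed. Our main result, Theorem \ref{thm:main}, contains the theorem of Baker and Nicaise together with a refinement that we have not found in the literature: {\em every} curve $C$ of positive genus carries a $2$-canonical form $\omega$ such that $\Sk(C)=\Sk(C,\omega)$. We bypass the results of \cite{BN} on base loci, and do not reprove them.

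Section \ref{sec:prelim} recalls the definitions, and Section \ref{sec:main} contains the whole proof. The other main result of \cite{BN}, the formula for the Laplacian of the weight function, is not used. For completeness we prove it in Section \ref{sec:appendix}, by a condensed form of the original computation that treats bounded and unbounded edges simultaneously.

Our tools have well-known sources. Lemma \ref{lemm:tails} adapts the observation in \cite[\S3.3]{BN} that tails lie in the base locus, and canonical forms with prescribed residues are lifted from a reduced special fiber in \cite[\S3.4]{BN}. The description of quadratic differentials on nodal curves is classical; see for instance \cite{wolpert}. The divisor $B$ in Lemma \ref{lemm:nef} is a simplified version of the {\em bark} from the theory of open surfaces \cite{fujita}. Given that lemma, Lemma \ref{lemm:vanishing} is a case of relative Kawamata--Viehweg vanishing for surfaces (compare \cite[10.4]{kollar} and \cite[\S3]{tanaka}). We prove it in full, by the standard method of removing one component at a time.

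\subsection{Notation}
\sss The valuation ring of $K$ is $R$, its residue field is $k$, and $\pi$ is a uniformizer. The field $k$ is algebraically closed, of arbitrary characteristic. Throughout, $C$ is a smooth, proper and geometrically connected curve over $K$, of genus $g(C)$, and $C^{\an}$ is its analytification in the sense of \cite{berkbook}.

\sss A divisor on a regular $R$-model of $C$ is {\em vertical} if it is supported on the special fiber. We use additive notation in intersection numbers: if $\cL$ is a line bundle and $B$ and $W$ are vertical $\Q$-divisors, then $(\cL-B)\cdot W$ stands for $\cL\cdot W-B\cdot W$.

\section{Skeleta and weight functions}\label{sec:prelim}
\subsection{Models with strict normal crossings}
\sss An {\em $snc$-model} of $C$ is a regular, flat and proper $R$-model $\cC$ whose reduced special fiber $D=\cC_{k,\red}$ has smooth irreducible components and only ordinary double points as singularities. By {\em components} and {\em nodes} we mean those of $D$, unless stated otherwise. For a component $E$, let $N_E$ be its multiplicity in $\cC_k$, let $g(E)$ be its genus, and let the {\em valency} $\val(E)$ be the number of nodes on $E$.

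If $g(C)\geq 1$, there is a minimal $snc$-model. If moreover $C$ has semi-stable reduction, so that the special fiber of its minimal regular model is reduced and nodal, then the minimal $snc$-model is the blow-up of the minimal regular model at the points where a component crosses itself.

\sss We set $\cL=\omega_{\cC/R}(D)$. By adjunction, $\cL|_D$ is the dualizing sheaf of $D$, and $\cL|_E$ is the sheaf of differentials on $E$ with at most simple poles at the nodes. We have
\begin{equation}\label{eq:degree}
\cL\cdot E=2g(E)-2+\val(E),\qquad \cL\cdot \cC_k=2g(C)-2.
\end{equation}
We will also use {\em Zariski's lemma}: every vertical $\Q$-divisor $W$ satisfies $W\cdot\cC_k=0$ and $W^2\leq 0$, and $W^2=0$ only if $W$ is a rational multiple of $\cC_k$. For these facts, see \cite[\S9.1]{liu}.

\sss\label{sss:bires} At a node $x$, the residues along the two branches of $D$ give two trivializations of the fiber of $\cL$, which differ by a sign. They therefore induce the same trivialization of the fiber of $\cL^{\otimes 2}$. The value of a section in this trivialization is its {\em biresidue} at $x$. If $z$ is a local coordinate at $x$ on either branch, then $f(z)(dz/z)^2$ has biresidue $f(0)$.

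\sss\label{sss:skeleton} The dual graph of $D$ has a vertex $v_E$ for each component $E$ and an edge $e_x$ for each node $x$; edges are taken to be closed. It embeds in $C^{\an}$ as the {\em skeleton} $\Sk(\cC)$, with $v_E$ mapping to the divisorial point defined by $E$ \cite[\S3.1]{MuNi}. Blowing up a node subdivides the corresponding edge, and blowing up any other closed point of $D$ attaches a new edge with a free end. It is a standard fact that $\Sk(\cC)$ is a strong deformation retract of $C^{\an}$, for every $snc$-model $\cC$; see \cite[\S4]{berkbook} for the topology of analytic curves, and for instance \cite[1.3]{waeterschoot} for this formulation.

\subsection{The Kontsevich--Soibelman skeleton}
\sss\label{sss:weight} Let $\omega$ be a non-zero rational $m$-canonical form on $C$, with $m\geq 1$. Write $\dv_{\cC}(\omega)$ for its divisor as a rational section of $\cL^{\otimes m}$, and $\nu_E$ for the coefficient of $E$ in this divisor. For every $snc$-model $\cC$, the weight function $\wt_\omega$ of \cite[\S4]{MuNi} is continuous on $\Sk(\cC)$ and satisfies
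$$\wt_\omega(v_E)=\nu_E/N_E.$$
If $\omega$ is regular, the locus where $\wt_\omega$ is minimal is the {\em Kontsevich--Soibelman skeleton} $\Sk(C,\omega)$. It is the closure of the set of divisorial points of minimal weight. The {\em essential skeleton} $\Sk(C)$ is the union of these sets, over all $m\geq 1$ and all non-zero regular $m$-canonical forms.

\sss For regular $\omega$, we put
$$\lambda=\min_E \frac{\nu_E}{N_E},\qquad G_\omega=\dv_{\cC}(\omega)-\lambda\,\cC_k.$$
Then $G_\omega$ is an effective $\Q$-divisor, and at least one component is not contained in its support. The following is the case of curves of \cite[4.7.5]{MuNi} (numbered 4.5.5 in the preprint version).

\begin{prop}[Musta\c{t}\u{a}--Nicaise]\label{prop:KS}
Let $\omega$ be a non-zero regular pluricanonical form on $C$. Then $\Sk(C,\omega)$ is the union of the vertices $v_E$ and the edges $e_x$ of $\Sk(\cC)$ such that $E$, respectively $x$, is not contained in the support of $G_\omega$. In particular, it is non-empty.
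\end{prop}

We recall the reason. Under the blow-up of a node, the bundle $\cL$ is replaced by its pullback. Under the blow-up of any other closed point of $D$, it is replaced by its pullback twisted by the exceptional curve. For a sequence of such blow-ups $h\colon\cC'\to\cC$, it follows that
$$\dv_{\cC'}(\omega)-\lambda\,\cC'_k=h^*G_\omega+mA,$$
where $A$ is effective and contains exactly the components of $\cC'_k$ whose vertices lie outside $\Sk(\cC)$. So a component $E'$ of $\cC'_k$ has weight at least $\lambda$, with equality if and only if $v_{E'}$ lies in $\Sk(\cC)$ and $h(E')$ is not contained in the support of $G_\omega$. Taking the closure of these points gives the proposition.

\section{The essential skeleton}\label{sec:main}
In this section, $g(C)\geq 1$ and $\cC$ is the minimal $snc$-model of $C$.

\subsection{Tails}
\sss\label{sss:tails} We use the terminology of \cite{BN}. A {\em maximal tail} is a chain of distinct components $E_0,E_1,\ldots,E_n$, with $n\geq 1$, such that
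\begin{itemize}
\item $E_0$ has positive genus or valency at least three;
\item $E_1,\ldots,E_{n-1}$ are rational of valency two;
\item $E_n$ is rational of valency one.
\end{itemize}
By \eqref{eq:degree}, the degree of $\cL$ is positive on $E_0$, zero on $E_1,\ldots,E_{n-1}$, and $-1$ on $E_n$. The components $E_1,\ldots,E_n$ are called {\em inessential}. We write
$$D=S+T,$$
where $T$ is the sum of all the inessential components. For each maximal tail, $E_0$ lies in $S$ and $E_1+\cdots+E_n$ is a connected component of $T$. Thus $S$ is non-empty and connected. Its dual graph $\Gamma\subset\Sk(\cC)$ is the {\em combinatorial skeleton}: it results from $\Sk(\cC)$ by shrinking each maximal tail to its initial vertex.

\sss\label{sss:dichotomy} Every rational component of valency one is the end of a maximal tail. Otherwise $D$ would be a chain of rational curves, and \eqref{eq:degree} would give $2g(C)-2<0$. Moreover, a component of $S$ that meets $T$ is the start of a maximal tail. Consequently, if $S$ is reducible, each component $E$ of $S$ is of one of two kinds:
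\begin{enumerate}
\item[(a)] $\cL\cdot E>0$;
\item[(b)] $E$ is rational, has valency two and is disjoint from $T$.
\end{enumerate}

\begin{lemma}\label{lemm:tails}
For every non-zero regular $m$-canonical form $\omega$ on $C$, we have $\Sk(C,\omega)\subset\Gamma$.
\end{lemma}
\begin{proof}
Let $E_0,\ldots,E_n$ be a maximal tail. The divisor $G_\omega$ is effective and $G_\omega\cdot E_n=-m<0$, so its support contains $E_n$. If $1\leq i<n$ and the support contains $E_{i+1}$, then it also contains $E_i$, because $E_i$ meets $E_{i+1}$ and $G_\omega\cdot E_i=0$. Hence the support contains $T$, and Proposition \ref{prop:KS} applies.
\end{proof}

\subsection{A vanishing lemma}
\sss We define a vertical $\Q$-divisor by summing over the maximal tails:
$$B=\sum_{(E_0,\ldots,E_n)}\ \sum_{i=1}^n\frac{i}{n+1}\,E_i.$$
Its support is $T$, and all its coefficients lie in $[0,1)$.

\begin{lemma}\label{lemm:nef}
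If $S$ is reducible, then $(\cL-B)\cdot E\geq 0$ for every component $E$ of $D$.
\end{lemma}
\begin{proof}
Let $E_0,\ldots,E_n$ be a maximal tail and let $1\leq i\leq n$. The number $E_i^2$ is negative. It is not $-1$, since contracting $E_i$ would then give a smaller $snc$-model. The definition of $B$ now yields, both for $i<n$ and for $i=n$,
$$(\cL-B)\cdot E_i=\frac{i}{n+1}\,(-E_i^2-2)\geq 0.$$

Next, let $E$ be a component of $S$. In case (b) of \eqref{sss:dichotomy}, we have $(\cL-B)\cdot E=0$. In case (a), suppose that $E$ meets $T$ in $t$ points. Each of them contributes at most $1/2$ to $B\cdot E$. Since $E$ also meets another component of $S$, its valency is at least $t+1$, so that
$$\cL\cdot E\geq\max\{1,t-1\}\geq t/2\geq B\cdot E.$$
This proves the lemma.
\end{proof}

\begin{lemma}\label{lemm:vanishing}
If $S$ is reducible and $g(C)\geq 2$, then $H^1(\cC,\omega_{\cC/R}\otimes\cL)=0$.
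\end{lemma}
\begin{proof}
Put $\cM=\omega_{\cC/R}\otimes\cL$. We show that $H^1(Z,\cM|_Z)=0$ for every effective vertical divisor $Z$, by induction on the sum of its coefficients. The case $Z=0$ is trivial.

For $Z\neq 0$, write $Z-B=W-W'$, where $W$ and $W'$ are effective $\Q$-divisors without common components. The coefficients of $B$ lie in $[0,1)$, so $W$ has the same support as $Z$. In the sum
$$(\cL-Z)\cdot W=(\cL-B)\cdot W+(-W^2)+W'\cdot W,$$
all three terms are non-negative, by Lemma \ref{lemm:nef} and Zariski's lemma. If the second is zero, then $W=c\,\cC_k$ with $c>0$, and the first equals $c(2g(C)-2)>0$. Thus the sum is positive, and $(\cL-Z)\cdot E>0$ for some component $E$ of $Z$.

By adjunction, the kernel $\cM(E-Z)|_E$ of the surjection $\cM|_Z\to\cM|_{Z-E}$ is isomorphic to $\omega_{E/k}\otimes\cL(-Z)|_E$. Its degree exceeds $2g(E)-2$, so its $H^1$ vanishes. This completes the induction.

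Taking $Z=\cC_k$, we find that multiplication by $\pi$ is surjective on the finitely generated $R$-module $H^1(\cC,\cM)$. This module is therefore zero, by Nakayama's lemma.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Assume that $g(C)\geq 1$. Let $\cC$ be the minimal $snc$-model of $C$, and let $\Gamma\subset\Sk(\cC)$ be the combinatorial skeleton.
\begin{enumerate}
\item\label{it:comb} We have $\Sk(C)=\Gamma$, and this space is a strong deformation retract of $C^{\an}$.
\item\label{it:single} There is a non-zero regular $2$-canonical form $\omega$ on $C$ with $\Sk(C,\omega)=\Sk(C)$. A fortiori, $\Sk(C)$ is the union of the Kontsevich--Soibelman skeleta of the non-zero regular $2$-canonical forms.
\item\label{it:sst} When $C$ has semi-stable reduction, $\Sk(C)$ is all of $\Sk(\cC)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The graph $\Gamma$ is a strong deformation retract of $\Sk(\cC)$, and hence of $C^{\an}$ by \eqref{sss:skeleton}. By Lemma \ref{lemm:tails}, both \eqref{it:comb} and \eqref{it:single} will follow once we find a non-zero regular $2$-canonical form $\omega$ such that $\Sk(C,\omega)$ contains $\Gamma$.

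If $S$ is irreducible, any such form will do, because $\Sk(C,\omega)$ is a non-empty subset of the one-point set $\Gamma$. So we assume that $S$ is reducible. Then $\Gamma$ is the union of its edges. By Proposition \ref{prop:KS}, it is enough to find $\omega$ such that the support of $G_\omega$ avoids the set $\Sigma$ of singular points of $S$. Note that $\Sigma$ is non-empty and disjoint from $T$.

\smallskip
{\em Suppose that $g(C)=1$.} Then $(\cL-B)\cdot\cC_k=0$, so Lemma \ref{lemm:nef} forces $(\cL-B)\cdot E=0$ for every component $E$. A non-zero regular $2$-canonical form $\omega$ has no zeros on $C$. Thus $\dv_{\cC}(\omega)-2B$ is vertical and has degree zero on every component, so it is a multiple of $\cC_k$ by Zariski's lemma. Since $B$ is effective with support $T\neq D$, this means that $G_\omega=2B$, whose support avoids $\Sigma$.

\smallskip
{\em Suppose that $g(C)\geq 2$.} Consider the line bundle
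$$\cL^{\otimes 2}(-T)=\omega_{\cC/R}\otimes\cL(S),$$
which coincides with $\cL^{\otimes 2}$ near $\Sigma$. On each component $E$ of $S$, it has a section $\eta_E$ with biresidue $1$ at every point of $\Sigma_E=\Sigma\cap E$. Indeed, in case (a) of \eqref{sss:dichotomy}, the sheaf
$$\cL^{\otimes 2}(-T)|_E(-\Sigma_E)\cong\omega_{E/k}\otimes\cL|_E$$
has vanishing $H^1$, so the values of a section on $\Sigma_E$ can be prescribed freely. In case (b), we choose a coordinate $z$ on $E\cong\mathbb{P}^1_k$ such that $\Sigma_E=\{0,\infty\}$, and take $\eta_E=(dz/z)^2$.

By \eqref{sss:bires}, the sections $\eta_E$ agree at the points of $\Sigma$, so they glue to a section $\eta$ on $S$. Lemma \ref{lemm:vanishing} and the exact sequence
$$0\to\omega_{\cC/R}\otimes\cL\to\cL^{\otimes 2}(-T)\to\cL^{\otimes 2}(-T)|_S\to 0$$
show that $\eta$ lifts to a global section $\omega$ of $\cL^{\otimes 2}(-T)\subset\cL^{\otimes 2}$. The divisor $\dv_{\cC}(\omega)$ is effective and its support avoids $\Sigma$. In particular $\lambda=0$, so that $G_\omega=\dv_{\cC}(\omega)$ has the required property. This proves \eqref{it:comb} and \eqref{it:single}.

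\smallskip
For \eqref{it:sst}, we must check that $T=0$. If $C$ has semi-stable reduction, the only components of multiplicity greater than one come from blowing up self-crossings, and each of them meets its unique neighbor twice. The end $E_n$ of a maximal tail and its neighbor would thus both have multiplicity one. Then $E_n\cdot\cC_k=0$ would give $E_n^2=-1$, contrary to the minimality of $\cC$.
\end{proof}

\begin{example}
Assume that the characteristic of $k$ is not $2$ or $3$, and let $C$ be the curve of genus two given by
$$y^2=(x^3+\pi)\bigl((x-1)^3+\pi\bigr).$$
This equation defines a regular model whose special fiber is a rational curve with two cusps. To obtain $\cC$, we blow up three times above each cusp, creating components of multiplicities $2$, $3$ and $6$. Those of multiplicities $2$ and $3$ are inessential, and $S$ is a chain with multiplicities $6,1,6$. The form $\omega=x(x-1)(dx/y)^2$ has weight $2$ at the three vertices of $\Gamma$, and weights $5/2$ and $7/3$ at the vertices of multiplicities $2$ and $3$. Its zeros specialize to the components of multiplicity $2$, away from the nodes. Hence $\Sk(C,\omega)=\Gamma$.
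\end{example}

\begin{remark}
The degree $2$ in Theorem \ref{thm:main} cannot be lowered. If $\cC_k$ is reduced and $\Sk(\cC)$ has a bridge, then that edge is not contained in $\Sk(C,\omega)$ for any canonical form $\omega$, by \cite[3.4.6]{BN}.
\end{remark}

\section{Appendix: the Laplacian of the weight function}\label{sec:appendix}
\subsection{The skeleton of a pair}
\sss We now allow $C$ to have any genus. Let $\omega$ be a non-zero rational $m$-canonical form, and let $\delta$ be a divisor on $C$ whose support contains all zeros and poles of $\omega$. Let $\cC$ be an $snc$-model of the pair $(C,\delta)$. This means that $D+H$ has strict normal crossings, where $H$ is the reduced closure in $\cC$ of the support of $\delta$.

The skeleton $\Sk(\cC,\delta)$ consists of $\Sk(\cC)$ and one half-open edge leading towards each point in the support of $\delta$. These additional edges are swept out by repeatedly blowing up the points where $H$ meets the special fiber. Thus the edges of $\Sk(\cC,\delta)$ correspond to the singular points of $D+H$.

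\sss As in \cite[\S2]{BN}, an edge joining $v_E$ to $v_{E'}$ in the skeleton of any $snc$-model is given length $1/(N_EN_{E'})$. Blowing up the corresponding node creates a component of multiplicity $N_E+N_{E'}$ and preserves the total length. We thus get a metric on $\Sk(\cC,\delta)$, in which the half-open edges are infinitely long. If a function $f$ is affine on each edge, its {\em Laplacian} $\Delta(f)$ is the formal sum of the vertices, each weighted by the sum of the outgoing slopes of $f$.

\subsection{Slopes as determinants}

\begin{theorem}[{\cite[3.2.3]{BN}}]\label{thm:laplacian}
The function $\wt_\omega$ is affine with integer slope on each edge of $\Sk(\cC,\delta)$. On the edge from a vertex $v_E$ towards a point $x$ in the support of $\delta$, its slope is $N_E(m+\ord_x\omega)$. Moreover,
$$\Delta(\wt_\omega)=m\sum_E N_E\bigl(2g(E)-2+\val_\delta(E)\bigr)\,v_E,$$
where $\val_\delta(E)=\val(E)+H\cdot E$ is the valency of $v_E$ in $\Sk(\cC,\delta)$.
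\end{theorem}
\begin{proof}
Let $M=\dv_{\cC}(\omega)+mH$ be the divisor of $\omega$ as a rational section of $\cL(H)^{\otimes m}$. It is supported on $D+H$. To each prime component $A$ of $D+H$, attach the vector $u_A=(N_A,\mu_A)$ of its coefficients in $\cC_k$ and in $M$. If $A$ is vertical, then $\wt_\omega(v_A)=\mu_A/N_A$. If $A$ is the closure of $x$, then $u_A=(0,m+\ord_x\omega)$.

Let $p$ be a point where a vertical component $E$ meets another component $A$ of $D+H$. We claim that on the corresponding edge, oriented away from $v_E$, the weight function is affine with slope
$$\sigma=\det(u_E,u_A)=N_E\mu_A-N_A\mu_E.$$
When we blow up $p$, the bundle $\cL(H)$ is replaced by its pullback, so the exceptional curve $E'$ has $u_{E'}=u_E+u_A$. Hence $\det(u_E,u_{E'})=\det(u_{E'},u_A)=\sigma$. The difference quotient of $\wt_\omega$ between $v_E$ and $v_{E'}$ is
$$N_EN_{E'}\Bigl(\frac{\mu_{E'}}{N_{E'}}-\frac{\mu_E}{N_E}\Bigr)=\sigma.$$
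We repeat this at the two new crossings, and so on. The vertices obtained in this way are dense in the edge, so the claim follows by continuity. This proves the first two assertions.

The sum of the outgoing slopes at $v_E$ is now
$$\sum_A (A\cdot E)\det(u_E,u_A)=N_E\,(M\cdot E)-\mu_E\,(\cC_k\cdot E)=mN_E\,(\cL(H)\cdot E),$$
where the term $A=E$ contributes zero. The formula for $\Delta(\wt_\omega)$ follows from \eqref{eq:degree}.
\end{proof}

\end{document}
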